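\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\def\R{{\mathbb R}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\Ill{{\mathcal I}}
\def\eps{\varepsilon}

\title{Short proofs for random and greedy coverings of a convex body by its homothets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the results of G.~Livshyts and K.~Tikhomirov on covering a convex body
by its smaller homothets. Their estimate for random coverings follows from Markov's inequality,
with no nets. Their bound on the total volume that guarantees a covering follows from one greedy
pass through the homothets, from the largest to the smallest. A small change in the second
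argument replaces the volume ratio of the difference body by $2^n$.
\end{abstract}

\section{Introduction}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with interior points, and let
$|\cdot|$ stand for volume. A point $p\notin K$ {\it illuminates} a boundary point $x$ of $K$ if the
ray from $p$ through $x$ enters the interior of $K$ after passing $x$. The least number of points
needed to illuminate the entire boundary is the {\it illumination number} $\Ill(K)$. It is also the
least number of smaller positive homothets of $K$ that cover $K$, and the conjecture of H.~Hadwiger
and of I.~Gohberg and A.~Markus predicts that $\Ill(K)\leq 2^n$; see \cite[Chapter~VI]{BMS} and \cite{BK}.

The classical estimate, which comes from the covering theorem of C.A.~Rogers \cite{R57}
(see also \cite{RZ}), reads
$$
\Ill(K)\leq(\tau_n+5n)\frac{|K-K|}{|K|},\qquad\mbox{where}\quad \tau_n:=n\log n+n\log\log n .
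$$
G.~Livshyts and K.~Tikhomirov \cite{LT} showed that this bound is achieved by independent random
homothets, which need not have the same size. The following two statements are theirs.

\begin{prop}\label{random}
Suppose that $n$ is large enough, that the convex body $K\subset\R^n$ has the origin as an interior
point, and that $\lambda_1,\dots,\lambda_m\in(e^{-n},1)$ satisfy
$$
\sum_{i=1}^m\lambda_i^n\geq(\tau_n+4n)\frac{|K-K|}{|K|}.
$$
If $X_1,\dots,X_m$ are independent and $X_i$ is uniform on $K-\lambda_iK$, then
$$
\Prob\Bigl\{K\subset\bigcup_{i=1}^m(X_i+\lambda_iK)\Bigr\}\geq 1-e^{-0.3n}.
$$
\end{prop}

\begin{cor}\label{illumination}
With $n$ and $K$ as above, put $m:=\lceil(\tau_n+5n)|K-K|/|K|\rceil$ and $R:=n^2$. If $X_1,\dots,X_m$
are independent and uniform on $K-K$, then the points $RX_1,\dots,RX_m$ illuminate $K$ with
probability at least $1-e^{-0.3n}$.
\end{cor}

The value of $R$ is left unspecified in \cite{LT}. An earlier use of random light sources, for bodies
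of constant width, is due to O.~Schramm \cite{S}.

\bigskip

The main application in \cite{LT} concerns arbitrary sequences of ratios. Denote by $f_n(K)$ the
smallest number with the following property: whenever $\lambda_i\in[0,1)$ and $\sum_i\lambda_i^n>f_n(K)$,
the sets $\lambda_iK$ can be translated so as to cover $K$. For the cube this number is $2^n-1$, by a
theorem of A.~Meir and L.~Moser \cite{MM}. For general bodies, the bound $(n+1)^n-1$ of J.~Januszewski
\cite{J03} was lowered to $6^n$ by M.~Nasz\'odi \cite{N10}. Livshyts and Tikhomirov
\cite[Corollary~3]{LT} proved that, for large $n$,
\begin{equation}\label{eq: LT}
f_n(K)\leq\Bigl\lceil(\tau_n+5n)\frac{|K-K|}{|K|}\Bigr\rceil .
\end{equation}
N.~Frankl, J.~Nagy and M.~Nasz\'odi \cite{FNN} independently obtained a bound that is weaker by a
polynomial factor. We prove \eqref{eq: LT} in a slightly stronger form.

\begin{theor}\label{main}
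For every $n\geq1$, every convex body $K\subset\R^n$ and every $\eps\in(0,1)$,
$$
f_n(K)\leq\frac{1+n\log(1/\eps)}{(1-\eps)^n}\cdot\frac{|K-K|}{|K|}.
$$
In particular, $f_n(K)\leq(\tau_n+n+o(n))\,|K-K|/|K|$.
\end{theor}

Recently Y.~Gorodzha \cite{G} showed that $\Ill(K)\leq 2^n(\tau_n+O(n))$ for all convex bodies. His key
idea fits into our proof and gives the next statement, which appears to be new. The example of the cube
shows that it is sharp up to a factor of order $n\log n$. It is not needed for the three results above.

\begin{theor}\label{sharp}
Every convex body $K\subset\R^n$ satisfies $f_n(K)\leq 2^n(\tau_n+n+o(n))$.
\end{theor}

\bigskip

In \cite{LT}, Proposition~\ref{random} is proved by a union bound over a net, which is supplied by the
Rogers--Zong theorem. The proof of \eqref{eq: LT} there applies the proposition to the large homothets.
For the small ones it uses John's theorem, a dyadic grouping of the ratios, a covering by cubes of
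different sizes, and a new version of Rogers' theorem inside each cube. The argument of \cite{FNN} also
groups the ratios, and it relies on \cite{RZ} and \cite{N10}. Our proof of Theorem~\ref{main} treats all
ratios in the same way, does not depend on Proposition~\ref{random}, and needs only Fubini's theorem.
For Proposition~\ref{random} we use, in addition, Markov's inequality and the Brunn--Minkowski inequality.

The devices themselves are known. Shrinking the covering sets, so that an uncovered point turns into an
uncovered set of positive volume, is the idea of Rogers \cite{R57}. The greedy estimate for set covering
is due to L.~Lov\'asz \cite{Lov} and S.K.~Stein \cite{St74}, and Nasz\'odi \cite{N16} applied it to
geometric coverings by way of nets. Closest to our proof is the work of J.H.~Rolfes and F.~Vallentin
\cite{RV}, who run the greedy algorithm directly on the uncovered measure, for balls of one fixed radius.
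What we add is the observation that, if the homothets are taken in decreasing order (as in Vitali's
covering lemma) and each is shrunk in proportion to its own size, then the ratios cancel from the
greedy estimate.

Section~\ref{s: prelim} contains the preliminaries and Section~\ref{s: random} the proof of
Proposition~\ref{random}. The other statements are proved in Section~\ref{s: rest}. A reader interested
only in \eqref{eq: LT} can go from Lemma~\ref{hole} straight to Subsection~\ref{s: main}.

\section{Notation and preliminaries}\label{s: prelim}

Sums and differences of sets are taken in the sense of Minkowski. All $o(\cdot)$ terms depend on $n$ alone.
Our statements are invariant under dilations of $K$, and $f_n(K)$ is also invariant under translations.
We therefore assume that $|K|=1$ and that the origin is interior to $K$, and we put
$$
D:=|K-K|.
$$
We use freely that $sK+tK=(s+t)K$ and $sK\subset tK$ for $0\leq s\leq t$.

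\begin{lemma}\label{average}
Let $A\subset\R^n$ be a bounded Borel set, and let $B,C$ be convex bodies with $A-C\subset B$. Then
$$
\max_{z\in\R^n}|A\cap(z+C)|\geq\frac{|A|\,|C|}{|B|}.
$$
\end{lemma}
\begin{proof}
The function $z\mapsto|A\cap(z+C)|$ is continuous and vanishes outside $B$. By Fubini's theorem,
\begin{equation}\label{eq: fubini}
\int_{\R^n}|A\cap(z+C)|\,dz=|A|\,|C|.
\end{equation}
So its mean value over $B$ is $|A|\,|C|/|B|$.
\end{proof}

\begin{lemma}\label{hole}
Let $\eps\in(0,1)$ and $0<\mu\leq\lambda$. If $x\notin z+\lambda K$, then $x-\eps\mu K$ is disjoint from
$z+(1-\eps)\lambda K$.
\end{lemma}
\begin{proof}
Otherwise $x\in z+(1-\eps)\lambda K+\eps\mu K\subset z+\lambda K$.
\end{proof}

The last lemma is needed only for random coverings. Its first part is a weak form of the Rogers--Shephard
inequality \cite{RS}, and its second part is \cite[Lemma~4]{LT}. We prove both, using the Brunn--Minkowski
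inequality $|A+B|^{1/n}\geq|A|^{1/n}+|B|^{1/n}$ for convex bodies $A,B$ \cite[Theorem~7.1.1]{Sch}.

\begin{lemma}\label{volumes}
We have $D\leq4^n$, and $|K-bK|\leq\bigl(\frac{1+b}{2}\bigr)^nD$ for $b\in[0,1]$.
\end{lemma}
\begin{proof}
If $z=\frac12(u-v)$ with $u,v\in K$, then $K\cap(z+K)$ contains $\frac12(u+K)=z+\frac12(v+K)$, a set of
volume $2^{-n}$. Such points $z$ fill a set of volume $2^{-n}D$, so \eqref{eq: fubini} with $A=C=K$ gives
$4^{-n}D\leq1$. For the second bound, apply the Brunn--Minkowski inequality to the sum
$(K-bK)+(bK-K)=(1+b)(K-K)$.
\end{proof}

\section{Proof of Proposition~\ref{random}}\label{s: random}

We begin with an estimate for ratios that are bounded from below. It allows the vectors to be sampled
from larger sets, as Corollary~\ref{illumination} requires.

\begin{lemma}\label{markov}
Let $\eps,a\in(0,1)$, and take finitely many ratios $\lambda_i\in[a,1]$. Let $X_i$ be independent random
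vectors, with $X_i$ uniform on a convex body of volume at most $V$ that contains $K-\lambda_iK$. Then
$$
\Prob\Bigl\{K\not\subset\bigcup_i(X_i+\lambda_iK)\Bigr\}
\leq\Bigl(\frac{4}{\eps a}\Bigr)^n\exp\Bigl(-\frac{(1-\eps)^n}{V}\sum_i\lambda_i^n\Bigr).
$$
\end{lemma}
\begin{proof}
Consider the random set
$$
W:=(K-\eps aK)\setminus\bigcup_i\bigl(X_i+(1-\eps)\lambda_iK\bigr).
$$
For $y\in K-\eps aK$ we have $y-(1-\eps)\lambda_iK\subset K-\lambda_iK$. Hence $y$ belongs to
$X_i+(1-\eps)\lambda_iK$ with probability at least $(1-\eps)^n\lambda_i^n/V$. Since
$|K-\eps aK|\leq D\leq4^n$, independence and Fubini's theorem give
$$
\Exp|W|\leq4^n\exp\Bigl(-\frac{(1-\eps)^n}{V}\sum_i\lambda_i^n\Bigr).
$$
If some $x\in K$ lies in none of the sets $X_i+\lambda_iK$, then $x-\eps aK\subset W$ by Lemma~\ref{hole},
and so $|W|\geq(\eps a)^n$. Now apply Markov's inequality.
\end{proof}

Take $\eps:=1/(n\log n)$, so that $n\log(1/\eps)=\tau_n$ and $(1-\eps)^n\geq1-1/\log n$. Suppose, contrary
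to the proposition, that the random homothets fail to cover $K$ with probability greater than $e^{-0.3n}$.
The same is then true of the subfamily with ratios in any given interval $[a,b]\subset(0,1]$. Applying
Lemma~\ref{markov} to this subfamily with $V=\bigl(\frac{1+b}{2}\bigr)^nD$, as Lemma~\ref{volumes} permits,
and taking logarithms, we get
$$
\frac{(1-\eps)^n}{D}\sum_{i:\,a\leq\lambda_i\leq b}\lambda_i^n
\leq\Bigl(\frac{1+b}{2}\Bigr)^n\Bigl(\tau_n+n\log\frac4a+0.3n\Bigr).
$$
For $[a,b]=[\frac12,1]$ the right side is less than $\tau_n+2.4n$, because $\log8<2.1$. For
$[a,b]=[e^{-n},\frac12]$ it is $(3/4)^n\,O(n^2)=o(1)$. Adding the two inequalities and using the
hypothesis on the ratios, we find that
$$
\Bigl(1-\frac1{\log n}\Bigr)(\tau_n+4n)\leq\tau_n+2.4n+o(1).
$$
The left side equals $\tau_n+3n-o(n)$, so this is impossible for large $n$. \qed

\section{Proofs of the remaining statements}\label{s: rest}

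\subsection{Proof of Corollary~\ref{illumination}}

Again let $\eps:=1/(n\log n)$. By Lemma~\ref{markov} with $\lambda_i=1-\eps$, $a=\frac12$ and $V=D$, the
sets $X_i+(1-\eps)K$ fail to cover $K$ with probability at most
$$
\exp\Bigl(\tau_n+n\log8-\Bigl(1-\frac2{\log n}\Bigr)(\tau_n+5n)\Bigr)=e^{-(3-\log8-o(1))n}.
$$
The probability that some $RX_i$ lies in $K$ is at most $mR^{-n}/D\leq(\tau_n+5n+1)n^{-2n}$. For large $n$
these two bounds add up to less than $e^{-0.3n}$.

Suppose that neither event occurs. Given a boundary point $x$ of $K$, choose $i$ with $x-X_i\in(1-\eps)K$. Then
$$
x+\frac{x-RX_i}{R-1}=\frac{R}{R-1}(x-X_i)\in\frac{R(1-\eps)}{R-1}K .
$$
As $R\eps>1$, this point is interior to $K$. Thus $RX_i$ illuminates $x$. \qed

\subsection{Proof of Theorem~\ref{main}}\label{s: main}

Consider a sequence of ratios in $[0,1)$ for which no covering of $K$ exists. Select any finitely many of
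its non-zero terms and arrange them as $\lambda_1\geq\dots\geq\lambda_m$. It suffices to show that
\begin{equation}\label{eq: goal}
(1-\eps)^n\sum_{i=1}^m\lambda_i^n\leq D\Bigl(1+n\log\frac1\eps\Bigr).
\end{equation}

Put $C_i:=(1-\eps)\lambda_iK$ and $W_0:=K-\eps K$. For $i=1,\dots,m$ in turn, choose $x_i\in\R^n$ to maximize
$|W_{i-1}\cap(x_i+C_i)|$, and let $W_i:=W_{i-1}\setminus(x_i+C_i)$. Write $v_i:=|W_i|$. We bound the volume
removed at step $i$ in two ways.

First, $W_{i-1}-C_i\subset K-K$, so Lemma~\ref{average} gives
\begin{equation}\label{eq: global}
v_{i-1}-v_i\geq\frac{v_{i-1}\,|C_i|}{D}.
\end{equation}
Second, by our assumption some $x\in K$ lies outside all the sets $x_j+\lambda_jK$ with $j<i$. Since
$\lambda_i\leq\lambda_j$ for these $j$, Lemma~\ref{hole} shows that $H:=x-\eps\lambda_iK$ is contained in
$W_{i-1}$. Moreover, $H-C_i=x-\lambda_iK$, so Lemma~\ref{average} applied to $H$ gives
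\begin{equation}\label{eq: local}
v_{i-1}-v_i\geq\frac{|H|\,|C_i|}{\lambda_i^n}=\eps^n|C_i|.
\end{equation}

Together, \eqref{eq: global} and \eqref{eq: local} yield
$$
\frac{|C_i|}{D}\leq\frac{v_{i-1}-v_i}{\max(v_{i-1},\eps^nD)}\leq\int_{v_i}^{v_{i-1}}\frac{dv}{\max(v,\eps^nD)}.
$$
Summing over $i$ and using $v_0\leq D$, we obtain
$$
\frac1D\sum_{i=1}^m|C_i|\leq\int_0^D\frac{dv}{\max(v,\eps^nD)}=1+n\log\frac1\eps ,
$$
which is \eqref{eq: goal}. For $\eps=1/(n\log n)$ and $n\geq3$, the coefficient of $D$ in the resulting bound
on $f_n(K)$ is at most $(1+\tau_n)/(1-1/\log n)=\tau_n+n+o(n)$. \qed

\subsection{Proof of Theorem~\ref{sharp}}

The sign in Lemma~\ref{average} can be reversed. This is a dual form of the covering estimate of Gorodzha
\cite[Proposition~1]{G}, and the use of the Cauchy--Schwarz inequality is taken from there.

\begin{lemma}\label{plus}
Lemma~\ref{average} remains true when the hypothesis $A-C\subset B$ is replaced by $A+C\subset B$.
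\end{lemma}
\begin{proof}
We may assume $|A|>0$. By \eqref{eq: fubini}, both $g(z):=|A\cap(z+C)|$ and $h(z):=|A\cap(z-C)|$ have
integral $|A|\,|C|$. For any $u,w\in\R^n$, the map $z\mapsto u+w-z$ takes $(u-C)\cap(w-C)$ onto
$(u+C)\cap(w+C)$, so these two sets have the same volume. Integrating over $u,w\in A$ gives $\int g^2=\int h^2$.
Since $h$ vanishes outside $B$, the Cauchy--Schwarz inequality now shows that
\[
|A|\,|C|\max g\geq\int g^2=\int h^2\geq\frac{(|A|\,|C|)^2}{|B|}.\qedhere
\]
\end{proof}

As in \cite{G}, we also use a large symmetric subset of $K$, found by Stein's averaging argument \cite{St56}.
Lemma~\ref{average} with $A=K$, $C=-K$ and $B=2K$ provides a point $z$ with $|K\cap(z-K)|\geq2^{-n}$. After
moving the origin to $z/2$, the set $S:=K\cap(-K)$ has volume at least $2^{-n}$ and contains the origin in
its interior.

Repeat the construction of Subsection~\ref{s: main}, starting from $W_0:=(1+\eps)K$. Now
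$W_{i-1}+C_i\subset2K$, so Lemma~\ref{plus} gives $v_{i-1}-v_i\geq2^{-n}v_{i-1}|C_i|$ in place of
\eqref{eq: global}. For an uncovered point $x\in K$, take $H:=x-\eps\lambda_iS$. This set lies both in $W_0$
and in $x-\eps\lambda_iK$. Hence $H\subset W_{i-1}$ and $H-C_i\subset x-\lambda_iK$, and Lemma~\ref{average}
gives $v_{i-1}-v_i\geq2^{-n}\eps^n|C_i|$ in place of \eqref{eq: local}. The same summation as before yields
$$
(1-\eps)^n\sum_{i=1}^m\lambda_i^n\leq2^n\int_0^{(1+\eps)^n}\frac{dv}{\max(v,\eps^n)}
=2^n\Bigl(1+n\log\frac{1+\eps}{\eps}\Bigr).
$$
The choice $\eps=1/(n\log n)$ completes the proof. \qed

\end{document}
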